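\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Hn}{\mathcal{H}_0}
\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\SK}{\mathrm{SK}}

\begin{document}

\begin{center}
{\large\bf Sharp control of the false discovery rate with directional information under dependence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule
{\small
\begin{quotation}
\noindent
The signed-knockoff procedure of Tian, Liang and Li controls the false discovery rate (FDR) in finite samples when the null statistics are independent. We extend its guarantee to dependent statistics, with no masking and no assumption on the alternatives. If the nulls form independent blocks of size at most $b$, and the $+1$ in the FDR estimate is replaced by $+c$, the FDR exceeds its nominal value by a factor of at most $K_2(c/b)\le 1+2b/c+b^2/(2c^2)$. The constant $K_2(c/b)$ is the best possible. The same optimal first-order factor $1+2b/c$ holds for dependency graphs of degree less than $b$, and for Gaussian data whose correlation matrix has largest eigenvalue at most $b$. Dividing the level by the factor gives finite-sample control, also of the directional FDR. Enlarging the offset alone is never enough, even for dependent pairs.
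\end{quotation}}
\hrule

\section{Introduction}

A differential expression study tests thousands of genes at once, and the usual goal is to control the false discovery rate (FDR) of Benjamini and Hochberg (1995). The test statistics have signs, and rejection boundaries that differ on the two sides can improve power (Sun and Cai, 2007). The statistics are also dependent, because genes act in pathways.

Tian, Liang and Li (2025) introduced the signed-knockoff procedure, which builds on Barber and Cand\`es (2015) and Lei and Fithian (2018). Their Theorem 1 gives finite-sample FDR control under three restrictions. The null statistics are independent of each other, they are independent of the alternatives, and the boundaries are chosen from masked data. Related procedures use covariates (Leung and Sun, 2022) or control sign errors (Leung and Tran, 2024), again under independence. Tian et al.\ simulate a block-dependent setting and leave the theory of dependence open.

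Under weak dependence, thresholds of this type are valid asymptotically (Dai et al., 2023). In finite samples, Zhang (2026) shows that they can fail almost completely, and that no universal inflation factor covers all Gaussian models. The repairs in that paper, like the bound of Barber, Cand\`es and Samworth (2020), use joint information such as the conditional odds of one null sign given all the other statistics. These odds can be infinite even for dependent pairs. Guo and Sarkar (2020) and Nguyen and Fithian (2025) give finite-sample procedures for known blocks and known dependency graphs, but these are based on $p$-values and do not adapt to direction. To our knowledge, no finite-sample guarantee for a knockoff-type threshold has been available in terms of a block size or an eigenvalue alone.

We give such a guarantee, remove all three restrictions, and show that the resulting price is unavoidable for this family of procedures. The main step is a comparison inequality: among all block-dependent nulls, blocks of identical copies are the least favorable. Its proof samples a random independent set of hypotheses, using the construction of Caro and Wei (see Alon and Spencer, 2016). Reducing dependent sums to independent subsets is classical (Janson, 2004). Here the quantity to be bounded is a ratio that is not convex, so the pairwise inclusion probabilities also matter.

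Bounding the FDR by a supremum over thresholds is due to Katsevich and Sabatti (2019), who treat one threshold and independent nulls; see also Katsevich and Ramdas (2020). Adversarial alternatives were used for step-up procedures by Dwork, Su and Zhang (2015).

Section \ref{sec2} defines the procedure and states the FDR bounds. Section \ref{sec3} discusses power, Section \ref{sec4} shows that the bounds are sharp, and Section \ref{sec5} concludes. All proofs are in the supplementary material at the end.

\section{Signed-Knockoff Procedure}\label{sec2}

There are $n$ hypotheses, with test statistics $t_i$, signs $\sigma_i=\mathrm{sign}(t_i)\in\{-,+\}$ and $p$-values $p_i$. Let $\Hn^\sigma$ be the set of hypotheses for which a rejection with sign $\sigma$ is an error, and put $\Hn=\Hn^-\cup\Hn^+$. The FDR is the expectation of the false discovery proportion
\[
\FDP=\frac{\#\{i\text{ rejected}: i\in\Hn^{\sigma_i}\}}{\#\{i\text{ rejected}\}\vee1}.
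\]
If $\Hn^-=\Hn^+$ is the set of true nulls, this is the usual FDR. If the effects are $\theta_i$, and $\Hn^+=\{i:\theta_i\le0\}$ and $\Hn^-=\{i:\theta_i\ge0\}$, it is the directional FDR. In both cases we call the members of $\Hn$ nulls.

\subsection{Signed $p$-values}

Following Tian et al., the signed $p$-value is $q_i=\sigma_i(1-p_i)$ and its knockoff is $\tilde q_i=\sigma_ip_i$. The unordered pair $\{q_i,\tilde q_i\}$ is equivalent to $\sigma_i$ together with the \emph{masked value} $m_i=\min(p_i,1-p_i)$. We make one marginal assumption throughout.

\medskip\noindent{\bf Condition M.} For each $\sigma$ and $i\in\Hn^\sigma$, the law of $p_i$ has no atoms, and for every Borel set $A\subset(0,1/2)$,
\[
\Pb(\sigma_i=\sigma,\ p_i\in A)\le \Pb(\sigma_i=\sigma,\ 1-p_i\in A).
\]

Equality holds when $p_i$ is uniform and independent of $\sigma_i$, as Tian et al.\ assume. For the directional FDR, Condition M holds for the usual two-sided $z$- and $t$-tests, by their monotone likelihood ratios.

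\subsection{The proposed procedure}

For $x=(x_-,x_+)\in[0,1/2]^2$, let $R(x)=[-1,-1+x_-)\cup(1-x_+,1]$. Put $D(x)=\#\{i:q_i\in R(x)\}$ and $\tilde D(x)=\#\{i:\tilde q_i\in R(x)\}$.

\medskip\noindent{\bf Definition (The procedure $\SK(c,\gamma)$).}
\begin{enumerate}[label={\bf Step \arabic*}:,leftmargin=*]
\item Fix an offset $c>0$ and a working level $\gamma\in(0,1)$.
\item Choose $\hat x$ by any measurable rule, using all of the data.
\item Reject the hypotheses with $q_i\in R(\hat x)$ if
\begin{equation}\label{stop}
\frac{c+\tilde D(\hat x)}{D(\hat x)\vee1}\le\gamma.
\end{equation}
Otherwise reject nothing.
\end{enumerate}

The \emph{masked stepwise version} finds $\hat x$ as follows. It first removes from the region the pair with the largest masked value on each side. At each later step it chooses a side and removes the remaining pair with the largest masked value there. It stops after the first such step at which \eqref{stop} holds, or when no pair is left. The choice of side may depend only on all the $(\sigma_i,m_i)$ and on the $q_i$ already removed. The procedure of Tian et al.\ is the masked stepwise version of $\SK(1,\alpha)$.

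\subsection{FDR control}

We consider three forms of dependence. None of them restricts the statistics outside $\Hn$, which may even be functions of the nulls. The analyst needs only the number $b$ or $\lambda$.

\begin{description}
\item[Condition B$(b)$.] The $q_i$, $i\in\Hn$, split into independent blocks of size at most $b$.
\item[Condition G$(b)$.] There is a graph on $\Hn$, with all degrees at most $b-1$, such that $(q_i)_{i\in I}$ are mutually independent whenever $I$ contains no edge.
\item[Condition N$(\lambda)$.] Each $q_i$, $i\in\Hn$, is a function of a standard normal vector $Z_i$. These vectors are jointly Gaussian, and their joint covariance matrix $T$ has largest eigenvalue at most $\lambda$.
\end{description}

Condition N$(\lambda)$ covers $z$-statistics. It also covers $t$-statistics from independent Gaussian subjects whose gene correlation matrices have largest eigenvalue at most $\lambda$. The dependent simulation of Tian et al.\ satisfies both B$(20)$ and N$(17/3)$.

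The sharp constant comes from coin tossing. Take $d$ independent infinite sequences of fair coin tosses and select a finite initial segment of each, possibly empty. For $a>0$, let
\[
\Lambda_d(a)=\sup\frac{\text{number of selected heads}}{a+\text{number of selected tails}},\qquad K_d(a)=\E\Lambda_d(a),
\]
where the supremum is over all selections. Katsevich and Sabatti (2019) show that $K_1(1)\le1.93$. Below, $G_d$ is a sum of $d$ independent standard exponential variables.

\begin{lemma}\label{lemK}
The variable $\Lambda_d(a)$ is stochastically at least $1+G_d/(a+d)$, and
\[
1+\frac{d}{a+d}\le K_d(a)\le 1+\frac da+\min\Big\{\frac{d}{2a},\frac{d(d+1)}{12a^2}\Big\}.
\]
Moreover, $2/a\le K_2(a)\le 2/a+7$.
\end{lemma}

\begin{theorem}\label{thm1}
Assume Condition M. Under Condition B$(b)$, every $\SK(c,\gamma)$ procedure satisfies
\[
\FDR\le\gamma K_2(c/b)\le\gamma\Big(1+\frac{2b}{c}+\frac{b^2}{2c^2}\Big).
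\]
Under Condition G$(b)$ with $c>b$, it satisfies $\FDR\le\gamma K_2(c/b-1)$.
\end{theorem}

If a common threshold $x_-=x_+$ is imposed, the same proof gives $K_1$ in place of $K_2$. This covers the usual mirror and knockoff+ thresholds.

\begin{theorem}\label{thm2}
Assume Conditions M and N$(\lambda)$, and put $a=c/\lambda$. Every $\SK(c,\gamma)$ procedure satisfies
\begin{equation}\label{explicit}
\FDR\le\gamma\Big\{1+\frac{6+4\log(3+a)}{a}\Big\}.
\end{equation}
There are also absolute constants $C$ and $a_0$ such that, for $a\ge a_0$,
\begin{equation}\label{sharpG}
\FDR\le\gamma\Big\{1+\frac{2+C/\log a}{a}\Big\}.
\end{equation}
In particular, $\FDR\le\gamma(1+C'\lambda/c)$ for all $c>0$, with an absolute constant $C'$.
\end{theorem}

\begin{corollary}\label{cor1}
Let $K$ be any of the factors multiplying $\gamma$ in Theorems \ref{thm1} and \ref{thm2}. Under the corresponding conditions, $\SK(c,\alpha/K)$ controls the FDR at level $\alpha$ for every $n$.
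\end{corollary}

For example, $c=10b$ and $\gamma=\alpha/1.205$ suffice under B$(b)$. The unmodified procedure of Tian et al.\ has $\FDR\le(2b+7)\alpha$ under B$(b)$ and $\FDR\le(1+C'\lambda)\alpha$ under N$(\lambda)$.

\section{Powerful choice}\label{sec3}

Since masking is not required, no working model is needed in Step 2. We simply maximize $D(x)$ subject to \eqref{stop}, which involves at most $(n+1)^2$ distinct sets of pairs.

This choice has a deterministic power guarantee. Suppose that the procedure of Tian et al., run at level $\alpha'$ with any choice rule, makes at least $r\ge1$ rejections. Its final region satisfies $(c+\tilde D)/D\le\alpha'+c/r$. Hence the maximizing version of $\SK(c,\alpha/K)$ makes at least as many rejections whenever
\[
\alpha'\le\alpha/K-c/r.
\]
Under B$(b)$ or G$(b)$, fix $\alpha$ and take $c=\sqrt{2\alpha br}$. As $r/b\to\infty$, the right-hand side is
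\[
\alpha\Big\{1-(2+o(1))\sqrt{2b/(\alpha r)}\Big\}.
\]
The same holds under N$(b)$ with the factor in \eqref{sharpG}. Thus, when the number of discoveries is proportional to $n$, the loss in level vanishes throughout the range $b=o(n)$.

The correction is costly when discoveries are few. Under B$(b)$ the procedure makes either no rejections or at least $cK/\alpha\ge2b/\alpha$ of them.

\section{Least favorable settings}\label{sec4}

In this section $\Hn^-=\Hn^+$, and the null signed $p$-values are exactly uniform on $(-1,1)$. Put
\[
L_d=\E\min\big\{1,\ \gamma\Lambda_d\big((c+\gamma)/b\big)\big\}.
\]
Lemma \ref{lemK} gives $L_d>\gamma$. By monotone convergence, $L_d/\gamma\to K_d(c/b)$ as $\gamma\to0$.

\begin{theorem}\label{thm3}
Consider the supremum of the FDR of the masked stepwise version of $\SK(c,\gamma)$ over $n$, over choice rules, and over laws satisfying B$(b)$.
\begin{enumerate}[label=(\alph*)]
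\item The supremum is at least $L_2$.
\item If $b\ge2$, it is at least $L_1$ even when the alternatives are required to be independent of each other and of the nulls.
\item Under the restrictions in (b), it is at least $\gamma\{1+(2-o(1))b/c\}$ as $c/b\to\infty$ with $\gamma$ fixed.
\end{enumerate}
If unmasked choices are allowed, then (b) and (c) also hold for $b=1$. For general $\SK(c,\gamma)$ procedures, the bound $L_2$ also holds under N$(b)$.
\end{theorem}

By (a), the constant $K_2(c/b)$ in Theorem \ref{thm1} cannot be lowered for any $b$ and $c$. Part (b) disproves the natural conjecture that replacing $+1$ by $+b$ restores control at level $\gamma$: no finite offset does so, even for $b=2$. The theorem also shows that dropping any one of the three restrictions of Tian et al.\ makes their conclusion false. Combining Theorems \ref{thm1}--\ref{thm3} with Lemma \ref{lemK} gives a single formula.

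\begin{corollary}\label{cor2}
Fix $\gamma\in(0,1)$ and let $b$ be a positive integer. Under Condition M and any one of B$(b)$, G$(b)$ and N$(b)$, the worst-case FDR of $\SK(c,\gamma)$ is
\[
\gamma\Big\{1+(2+o(1))\frac bc\Big\}\qquad\text{as } c/b\to\infty,
\]
uniformly in $b$. Under B$(b)$ or G$(b)$ with $b\ge2$, this remains true for the masked stepwise version with independent alternatives.
\end{corollary}

\section{Conclusions and future work}\label{sec5}

We have obtained finite-sample FDR control for the signed-knockoff procedure under block, graph and Gaussian dependence. The inflation factor is exact for blocks and exact to first order in the other two cases. When all three restrictions of Tian et al.\ hold, their factor $1$ applies and no correction is needed. Once the nulls may be dependent in pairs, dropping the other two restrictions costs nothing to first order.

We do not know whether $K_2(c/b)$ is the exact factor for graphs and Gaussian data at finite $c/b$. Our fully explicit Gaussian bound \eqref{explicit} loses a logarithm. Finally, our lower bounds concern the family $\SK(c,\gamma)$, and procedures that use the actual blocks or covariance matrix may pay less.

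\section*{Supplementary material}

Let
\[
V(x)=\#\{i\in\Hn^{\sigma_i}:q_i\in R(x)\},\qquad W(x)=\#\{i\in\Hn^{\sigma_i}:\tilde q_i\in R(x)\}.
\]
Their contributions from side $\sigma$ are denoted by $V_\sigma(x_\sigma)$ and $W_\sigma(x_\sigma)$. If anything is rejected, then $D(\hat x)\ge\{c+W(\hat x)\}/\gamma$. Therefore
\begin{equation}\label{basic}
\FDP\le\gamma\Lambda,\qquad\text{where}\quad\Lambda=\sup_x\frac{V(x)}{c+W(x)}.
\end{equation}
The upper bounds are proved by bounding $\E\Lambda$, which involves only the nulls.

\subsection*{S1. Proof of Lemma \ref{lemK}}

Fix $\rho>1$ and let $\theta>0$ solve $e^\theta+e^{-\rho\theta}=2$. For one coin sequence, consider the walk that moves by $+1$ at heads and by $-\rho$ at tails. Let $M$ be its supremum. The exponential of $\theta$ times the walk is a martingale tending to zero, and the walk overshoots any level by at most $1$. Optional stopping gives Lundberg's bounds
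\[
e^{-\theta(y+1)}\le\Pb(M>y)\le e^{-\theta y},\qquad y\ge0.
\]
Now $\Lambda_d(a)>\rho$ exactly when the sum of $d$ independent copies of $M$ exceeds $\rho a$. With $z=\rho\theta$, it follows that
\begin{equation}\label{lund}
\Pb(G_d>za+d\theta)\le\Pb\{\Lambda_d(a)>\rho\}\le\Pb(G_d>za).
\end{equation}

For the upper bound, write $\theta=\log(1+y)$ with $y=1-e^{-z}$. We use $\log(1+y)\ge2y/(2+y)$ and $\coth u\le1/u+\min(1,u/3)$. These give
\[
\frac1\theta\le\frac1y+\frac12=1+\frac12\coth\frac z2\le1+\frac1z+\min\Big(\frac12,\frac z{12}\Big).
\]
Thus $\rho-1\le g(z)$, where $g(z)=z+\min(z/2,z^2/12)$ is increasing. By \eqref{lund}, $K_d(a)\le1+\E g(G_d/a)$. The bound follows from $\E G_d=d$ and $\E G_d^2=d(d+1)$.

For the lower bound, note that $\rho-1/\rho\ge2\log\rho$ for $\rho\ge1$. Hence $e^{-1/\rho}+e^{-\rho}$ is increasing there, and is at least $2/e$. This says that the convex function $u\mapsto e^u+e^{-\rho u}$ is at least $2$ at $u=1-1/\rho$. Therefore $\theta\le1-1/\rho$, and $\theta\le z\le\rho-1$. By \eqref{lund},
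\[
\Pb\{\Lambda_d(a)>\rho\}\ge\Pb\{G_d>(\rho-1)(a+d)\}.
\]
Also $\Lambda_d(a)\ge1$ almost surely, by the law of large numbers. This proves the stochastic bound, and so the lower bound on $K_d(a)$.

Finally, the best selection with no tails has expected ratio $2/a$ when $d=2$. Any selection with a tail has ratio at most $2\Lambda_2(1)$, and $K_2(1)\le3.5$. \hfill$\Box$

\subsection*{S2. Proof of Theorem \ref{thm1}}

Under B$(b)$, use the graph whose components are the blocks, made into cliques.

\emph{A random independent set.} Attach $b-1-\deg(i)$ new leaves to each $i\in\Hn$, so that its closed neighborhood has exactly $b$ vertices. Order all vertices uniformly at random, independently of the data. Let $I$ be the set of $i\in\Hn$ that come first in their closed neighborhood. Then $I$ contains no edge, and $\Pb(i\in I)=1/b$.

Let $i\ne j$ be nonadjacent nulls with $k_{ij}$ common neighbors. The union of their closed neighborhoods has $2b-k_{ij}$ vertices. If both lie in $I$, one of them comes first in this union. Given that one of them does, the other lies in $I$ with probability $1/b$. Since $k_{ij}\le b-1$,
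\[
\Pb(j\in I\mid i\in I)=\frac2{2b-k_{ij}}\le\frac1b+\frac{k_{ij}}{b(b+1)}.
\]
For adjacent vertices this conditional probability is zero. Under B$(b)$ all the $k_{ij}$ vanish, and in general $\sum_jk_{ij}\le(b-1)(b-2)$. Put $\kappa=0$ under B$(b)$ and $\kappa=1$ under G$(b)$. Then for every $J\subset\Hn\setminus\{i\}$,
\begin{equation}\label{pair}
\E\big(|J\cap I|\bigm| i\in I\big)\le|J|/b+\kappa.
\end{equation}

\emph{The comparison.} Put $a=c/b-\kappa>0$. Fix the data and $x$, and let $A$ and $J$ be the index sets counted by $V(x)$ and $W(x)$. They are disjoint, since $p_i<1/2$ on $A$ and $p_i>1/2$ on $J$. Averaging over $I$ only, Jensen's inequality and \eqref{pair} give
\[
\E_I\frac{|A\cap I|}{a+|J\cap I|}
=\frac1b\sum_{i\in A}\E_I\Big(\frac1{a+|J\cap I|}\Bigm| i\in I\Big)
\ge\frac{|A|/b}{a+\kappa+|J|/b}=\frac{V(x)}{c+W(x)}.
\]
Hence $\Lambda\le\E_I\Lambda_I$. Here $\Lambda_I$ is defined as in \eqref{basic}, but with offset $a$ and with only the indices in $I$.

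\emph{Reduction to coins.} Condition on $I$, so that $(q_i)_{i\in I}$ are independent. Condition further on $(\sigma_i,m_i)_{i\in I}$. The indicators of $p_i<1/2$ remain independent. By Condition M, each has mean at most $1/2$ when $i\in\Hn^{\sigma_i}$. On each side, list these indices by increasing $m_i$, and call $p_i<1/2$ a head. Every $x$ selects an initial segment of each list.

Changing tails to heads and extending the lists can only increase the supremum. Coupling with fair coins therefore gives $\E\Lambda_I\le K_2(a)$. Now apply \eqref{basic} and Lemma \ref{lemK}. \hfill$\Box$

\subsection*{S3. Proof of Theorem \ref{thm2}}

We use Theorem 1(i) of Chen, Dafnis and Paouris (2015). It states that if the $Z_i$ are standard normal vectors, jointly Gaussian with covariance $T\preceq\lambda I$, then for all measurable $f_i\ge0$,
\begin{equation}\label{cdp}
\E\prod_if_i(Z_i)\le\prod_i\big\{\E f_i(Z_i)^\lambda\big\}^{1/\lambda}.
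\end{equation}

\emph{Step 1: a change of scale.} The function $u=\E W_\sigma(x_\sigma)/\lambda$ is continuous and nondecreasing in $x_\sigma$, with range $[0,U_\sigma]$ for some $U_\sigma$. By Condition M, almost surely neither $V_\sigma$ nor $W_\sigma$ changes on an interval where it is constant. We may therefore write $v_\sigma(u)=V_\sigma/\lambda$ and $w_\sigma(u)=W_\sigma/\lambda$. Over an interval of length $\ell$, the increment of $w_\sigma$ has mean $\ell$, and that of $v_\sigma$ has mean at most $\ell$. With $N_\sigma=v_\sigma-w_\sigma$,
\begin{equation}\label{ratio}
\Lambda-1=\sup_{u_-,u_+}\frac{N_-(u_-)+N_+(u_+)-a}{a+w},\qquad w=w_-(u_-)+w_+(u_+).
\end{equation}

\emph{Step 2: a tail bound.} Let $\epsilon>0$, $\rho=1+\epsilon$ and $\theta=\epsilon/(2\rho)$. Put $z=e^\theta-1$ and $y=1-e^{-\rho\theta}$. Then $1/z\ge2/\epsilon+3/2$ and $1/y\le2/\epsilon+1$. Hence $y>z$ and $y/(y-z)\le3+4/\epsilon$.

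Let $\Delta v$ and $\Delta w$ be increments of $v_\sigma$ and $w_\sigma$ over two intervals. A hypothesis cannot contribute to both. So \eqref{cdp} and $1+u\le e^u$ give
\[
\E\exp\{\theta(\Delta v-\rho\Delta w)\}\le\exp(z\E\Delta v-y\E\Delta w).
\]
The same bound holds for sums of increments from the two sides.

For $u_0\in[0,U_\sigma]$, define
\[
S_\sigma=\sup_{u_0\le u\le U_\sigma}\big[v_\sigma(u)-v_\sigma(u_0)-\rho\{w_\sigma(u)-w_\sigma(u_0)\}\big].
\]
Divide $[u_0,U_\sigma]$ into cells of length $1/z$, numbered from $j=0$. On each cell, bound $v_\sigma$ by its value at the right end and $w_\sigma$ by its value at the left end. Summing over cells,
\[
\E e^{\theta S_\sigma}\le\sum_{j\ge0}e^{j+1-jy/z}\le\frac{ey}{y-z}\le A_\epsilon:=e(3+4/\epsilon).
\]
Summing over pairs of cells gives $\E e^{\theta(S_-+S_+)}\le A_\epsilon^2$ in the same way. Take $u_0=0$. Since $\Lambda>\rho$ implies $S_-+S_+>\rho a$,
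\[
\Pb(\Lambda>1+\epsilon)\le A_\epsilon^2e^{-\epsilon a/2}.
\]
Let $\epsilon_0=4\{1+\log(3+a)\}/a$. Then $A_{\epsilon_0}\le e(3+a)$, so
\begin{equation}\label{tail}
\Pb(\Lambda>1+\epsilon_0+u)\le e^{-ua/2},\qquad u\ge0.
\end{equation}
Integration gives $\E\Lambda\le1+\epsilon_0+2/a$, which proves \eqref{explicit}.

From now on $a$ is large, $L=\log a$, and all implied constants are absolute. For fixed $\sigma$, $u_0$ and $\epsilon\in[a^{-2},1]$, we have $\theta\ge\epsilon/4$ and $A_\epsilon\le20a^2$. By Markov's inequality, with probability at least $1-20/a$,
\begin{equation}\label{line}
N_\sigma(u)-N_\sigma(u_0)\le\epsilon\{w_\sigma(u)-w_\sigma(u_0)\}+12L/\epsilon\quad\text{for all }u\ge u_0.
\end{equation}

\emph{Step 3: a variance bound.} Write $Z_i=B_i(1)$, where $(B_i)_i$ is a Brownian motion with covariance $T$. Each $B_i$ is a standard Brownian motion. A square-integrable functional $g_i$ of the path $B_i$ has a representation $g_i=\E g_i+\int_0^1h_i\cdot dB_i$. It\^o's isometry and $T\preceq\lambda I$ give
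\begin{equation}\label{var}
\mathrm{Var}\sum_ig_i\le\lambda\sum_i\mathrm{Var}\,g_i.
\end{equation}
In particular, $\mathrm{Var}\,w_\sigma(u)\le u$.

\emph{Step 4: reduction to a grid.} Put $\delta=a^2/L^8$ and $k=\lceil L^{11}\rceil+1$. The grid on side $\sigma$ consists of the points $j\delta\le U_\sigma$ with $0\le j\le k$. Let $\mathcal E$ be the event that, on both sides,
\begin{itemize}
\item \eqref{line} holds for $u_0=0$, with $\epsilon=48L/a$ and with $\epsilon=1/(aL)$;
\item \eqref{line} holds for every grid point $u_0$, with $\epsilon=L^5/a$;
\item $|w_\sigma(u)-u|\le\delta$ at $u=\min(j\delta,U_\sigma)$ for all $j\le k$.
\end{itemize}
By \eqref{line} and Chebyshev's inequality, $\Pb(\mathcal E^c)=O(k/a)$.

On $\mathcal E$, the first item shows that the ratio in \eqref{ratio} is at most $0$ when $w\le a^2/(96L)$, and at most $25/(aL)$ when $w\ge a^2L^3$. For $w$ between these values, the third item forces $u_\sigma<k\delta$. Round $u_\sigma$ down to a grid point $u_\sigma'$. Then $w_\sigma(u_\sigma)-w_\sigma(u'_\sigma)\le3\delta$, so the second item gives
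\[
N_\sigma(u_\sigma)-N_\sigma(u'_\sigma)\le15a/L^3.
\]
Also $u_-'+u_+'\le w+2\delta\le(1+192L^{-7})w$. It follows that on $\mathcal E$,
\begin{equation}\label{grid}
\Lambda-1\le O\Big(\frac1{aL}\Big)+(1+192L^{-7})\Psi(X),
\end{equation}
where
\[
\Psi(X)=\max_{u'_-+u'_+>0}\frac{\{N_-(u'_-)+N_+(u'_+)-a\}_+}{u'_-+u'_+}.
\]
The maximum is over grid points, and an empty maximum is zero. Here $X$ is the vector of increments of $N_-$ and $N_+$ between consecutive grid points, which has at most $2k$ coordinates. The function $\Psi$ is convex and nondecreasing in each coordinate. Since $\E X\le0$, we have $\Psi(X)\le\Psi(X-\E X)$.

\emph{Step 5: comparison with Brownian motion.} Write $X=\lambda^{-1}\sum_iF_i(Z_i)$, where each $F_i$ takes values among $0$ and the signed coordinate vectors. By Step 1,
\[
\sum_i\E F_iF_i^\top\preceq2\lambda\delta I,\qquad\sum_i\Pb(F_i\ne0)\le4k\lambda\delta.
\]
Represent $F_i-\E F_i=\int_0^1H_i\,dB_i$, with $H_i$ adapted to $B_i$. Put $Q_i=\int_0^1H_iH_i^\top ds$ and $Y_s=\lambda^{-1}\sum_i\int_0^sH_i\,dB_i$. Then $Y_1=X-\E X$. Since $T\preceq\lambda I$, the matrix quadratic variation satisfies
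\[
\langle Y\rangle_1\preceq Q:=\lambda^{-1}\sum_iQ_i,\qquad \E Q\preceq2\delta I.
\]

Let $\zeta_s=\int_0^s\|H_i\|_F^2$. Given the path $B_i$ up to time $s$, the mean of $\zeta_1-\zeta_s$ is the total conditional variance of $F_i$, which is at most $1$. Hence
\[
\E\|Q_i\|_F^2\le\E\zeta_1^2=2\E\int_0^1(\zeta_1-\zeta_s)\,d\zeta_s\le2\E\zeta_1\le2\Pb(F_i\ne0).
\]
Applying \eqref{var} to each entry gives $\E\|Q-\E Q\|_F^2\le8k\delta$. Put $\beta^2=2+1/L$. The event $\mathcal E'=\{Q\prec\beta^2\delta I\}$ then has probability at least $1-8kL^2/\delta$.

Let $\tau$ be the first time that the largest eigenvalue of $\langle Y\rangle_s$ reaches $\beta^2\delta$, capped at $1$. On $\mathcal E'$ we have $\tau=1$. We now use the standard comparison of a martingale with a Gaussian variable (compare Hajek, 1985). For an independent standard normal vector $Z'$,
\[
Y_\tau+(\beta^2\delta I-\langle Y\rangle_\tau)^{1/2}Z'\sim N(0,\beta^2\delta I).
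\]
To see this, note that $\exp(\mathrm i\omega^\top Y_{s\wedge\tau}+\omega^\top\langle Y\rangle_{s\wedge\tau}\omega/2)$ is a bounded martingale for every vector $\omega$, and compute the characteristic function. By Jensen's inequality, with independent standard Brownian motions $B'$ and $B''$,
\begin{equation}\label{bm}
\E\Psi(Y_\tau)\le\E\sup_{s,t\ge0,\ s+t>0}\frac{\{\beta B'(s)+\beta B''(t)-a\}_+}{s+t}=\frac{\beta^2}{a}.
\end{equation}
For the equality, recall that $\sup_s\{\beta B'(s)-\epsilon s\}$ is exponential with mean $\beta^2/(2\epsilon)$. The supremum in \eqref{bm} therefore exceeds $\epsilon$ with probability $\Pb\{\beta^2G_2/(2a)>\epsilon\}$.

Finally, \eqref{tail} gives $\{\E(\Lambda-1)_+^2\}^{1/2}=O(L/a)$. By the Cauchy--Schwarz inequality, the complement of $\mathcal E\cap\mathcal E'$ contributes $o(1/(aL))$ to $\E(\Lambda-1)_+$. Together with \eqref{grid} and \eqref{bm}, this gives $\E\Lambda\le1+\{2+O(1/L)\}/a$, which proves \eqref{sharpG}. \hfill$\Box$

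\subsection*{S4. Proof of Theorem \ref{thm3}}

\emph{The nulls.} Take $N$ independent blocks and a small $\eta>0$. For block $g$, draw independently a fair sign, a fair bit $\xi_g\in\{0,1\}$, and $u_g$ uniform on $(0,1/2)$. Member $j=1,\dots,b$ receives this sign and the masked value
\[
m_{gj}=u_g+j\eta(1+\xi_g)\pmod{1/2}.
\]
Its $p$-value is $m_{gj}$ if $\xi_g=1$, and $1-m_{gj}$ otherwise. Every null signed $p$-value is uniform on $(-1,1)$. If $b\ge2$, the difference $m_{g2}-m_{g1}$ reveals $\xi_g$. In that case every rule based on the null data is a permitted masked rule.

We work on the event that the intervals $[u_g,u_g+2b\eta]$ are disjoint and avoid the intervals in which the masked values of the alternatives are placed below. Its probability tends to $1$ as $\eta\to0$, and we always take this limit first. On each side, the blocks ordered by $u_g$ form a sequence of fair coins.

A \emph{target} is a selection of initial segments of these sequences. Write $V^*$ and $W^*$ for its null counts, and put
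\[
r=\max\{0,\lceil(c+W^*)/\gamma\rceil-V^*\}\le r_0:=\lceil(c+bN)/\gamma\rceil.
\]
Consider a region containing exactly the target's null pairs, $r$ alternative signed $p$-values, and no alternative knockoffs. It satisfies \eqref{stop}, so a procedure heading for it stops there or earlier. If it stops with exactly $r$ alternatives rejected, then $V\ge V^*$, and
\begin{equation}\label{low}
\FDP=\frac{V}{V+r}\ge\frac{V^*}{V^*+r}\ge\min\Big\{1,\frac{\gamma V^*}{c+\gamma+W^*}\Big\}.
\end{equation}

\emph{Part (a).} Choose the target that maximizes $V^*/(c+\gamma+W^*)$, and use $r_0+4$ alternatives. Give $r$ of them positive signs and $p$-values in $(0,\eta)$. Give the others $p$-values in $(1/2,1/2+\eta)$, with at least two of each sign. The latter are the first pairs to be removed on their sides.

There are finitely many possible targets, so the masked value of one designated alternative can encode the chosen one. A masked rule can then head for it, even when $b=1$. Exactly $r$ alternatives are rejected in every region along the way, so \eqref{low} applies. As $N\to\infty$, the maximized ratio converges in distribution to $\Lambda_2((c+\gamma)/b)$. This proves (a).

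For N$(b)$, omit the shifts $j\eta(1+\xi_g)$ and choose the target region directly. Each block then consists of $b$ copies of one normal statistic, and the largest eigenvalue is $b$.

\emph{Part (b).} Take independent alternatives of two kinds. There are $r_0+1$ with negative signs and $p$-values uniform on $(0,\eta)$. There is also a \emph{reserve} with positive signs and $p$-values uniform on $(1/2,1/2+\eta)$. The size of the reserve is two more than the number of all other hypotheses.

Choose the best target among those with no negative block. The rule first shrinks the negative side until exactly $r$ pairs remain there, all of them alternatives. The knockoffs of the reserve prevent stopping during this phase. The rule then shrinks the positive side toward the target, and \eqref{low} applies. Letting $N\to\infty$ gives $L_1$.

\emph{Part (c).} Put $a=c/b$. Fix $\delta>0$ and a positive integer $J$, and take $N=\lceil8J\delta a^2\rceil$. Implied constants may depend on $\gamma$, $\delta$ and $J$. Define checkpoints $x_j=j/(4J)$ for $1\le j\le J$. The means of $V_\sigma(x)/b$ and $W_\sigma(x)/b$ are $Nx/2$, which is $j\delta a^2+O(1)$ at $x_j$. Let $\mathcal E$ be the event that all four counts stay within $a\log a$ of their means, for all $x$. By the Dvoretzky--Kiefer--Wolfowitz inequality applied to the independent blocks, $\Pb(\mathcal E^c)=o(1/a)$.

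Put $Q=(1/\gamma-1)b\delta a^2$ and $\Delta=ba\log^2a$. At each checkpoint, place a cluster of independent alternatives with $p$-values uniform on $(x_j,x_j+\eta)$. Each positive cluster has size $\lceil Q-\Delta\rceil$. Each negative cluster has size $\lceil Q\rceil$, except that the first has size $\lceil3Q/2\rceil$. Add a reserve as in (b).

Choose the best target among those that cut the negative side at some $x_j$ and the positive side at some $x_l$. On $\mathcal E$,
\[
r-l\lceil Q-\Delta\rceil=jQ+O(\Delta).
\]
For large $a$, we can therefore leave exactly this number of negative alternatives by cutting inside the $j$th negative cluster. The rule does so first, protected by the reserve. It then shrinks the positive side down to the outer end of the $l$th positive cluster, so that $r$ alternatives remain in all.

Suppose that part of a positive cluster $l'>l$ is still in the region, and take $l'$ as large as possible. Compared with the target region, where $c+\tilde D-\gamma D\ge-\gamma$, the extra nulls add at least
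\[
(1-\gamma)(l'-l)b\delta a^2-O(ba\log a)
\]
to $c+\tilde D-\gamma D$. The extra alternatives subtract at most $\gamma(l'-l)(Q-\Delta+1)$. So $c+\tilde D-\gamma D\ge\gamma\Delta-O(ba\log a)>0$, and the procedure does not stop. Hence \eqref{low} applies on $\mathcal E$. The minimum there is attained by its second term for large $a$.

By the central limit theorem, $a\{V^*/(c+\gamma+W^*)-1\}1_{\mathcal E}$ converges in distribution to
\[
\max_{1\le j,l\le J}\frac{\sqrt2B'(j\delta)+\sqrt2B''(l\delta)-1}{(j+l)\delta}.
\]
It is bounded in $L^2$, because $W^*\ge b\delta a^2$ on $\mathcal E$ and $(V-W)/b$ has mean zero and variance $O(a^2)$ at each pair of checkpoints. Thus $\liminf a(\FDR/\gamma-1)$ is at least the expectation of this maximum.

Finally, let $\delta\to0$ and $J\delta\to\infty$ along nested grids. The maximum increases to the supremum over all positive times, which is positive almost surely. By monotone convergence and the equality in \eqref{bm}, with $\beta^2=2$ and $a=1$, the expectation tends to $2$. This proves (c).

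In (b) and (c), the assumption $b\ge2$ was used only to make the rule a masked one. \hfill$\Box$

\section*{References}
{\small
\begin{description}[itemsep=0pt,font=\normalfont]
\item Alon, N. and Spencer, J. H. (2016). \emph{The Probabilistic Method}, 4th edition. Wiley.
\item Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{The Annals of Statistics} {\bf 43}, 2055--2085.
\item Barber, R. F., Cand\`es, E. J. and Samworth, R. J. (2020). Robust inference with knockoffs. \emph{The Annals of Statistics} {\bf 48}, 1409--1431.
\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society: Series B} {\bf 57}, 289--300.
\item Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Advances in Mathematics} {\bf 280}, 643--689.
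\item Dai, C., Lin, B., Xing, X. and Liu, J. S. (2023). False discovery rate control via data splitting. \emph{Journal of the American Statistical Association} {\bf 118}, 2503--2520.
\item Dwork, C., Su, W. and Zhang, L. (2015). Private false discovery rate control. arXiv:1511.03803.
\item Guo, W. and Sarkar, S. (2020). Adaptive controls of FWER and FDR under block dependence. \emph{Journal of Statistical Planning and Inference} {\bf 208}, 13--24.
\item Hajek, B. (1985). Mean stochastic comparison of diffusions. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} {\bf 68}, 315--329.
\item Janson, S. (2004). Large deviations for sums of partly dependent random variables. \emph{Random Structures \& Algorithms} {\bf 24}, 234--248.
\item Katsevich, E. and Ramdas, A. (2020). Simultaneous high-probability bounds on the false discovery proportion in structured, regression and online settings. \emph{The Annals of Statistics} {\bf 48}, 3465--3487.
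\item Katsevich, E. and Sabatti, C. (2019). Multilayer knockoff filter: controlled variable selection at multiple resolutions. \emph{The Annals of Applied Statistics} {\bf 13}, 1--33.
\item Lei, L. and Fithian, W. (2018). AdaPT: an interactive procedure for multiple testing with side information. \emph{Journal of the Royal Statistical Society: Series B} {\bf 80}, 649--679.
\item Leung, D. and Sun, W. (2022). ZAP: $z$-value adaptive procedures for false discovery rate control with side information. arXiv:2108.12623.
\item Leung, D. and Tran, N. (2024). Adaptive procedures for directional false discovery rate control. \emph{Electronic Journal of Statistics}; arXiv:2201.05828.
\item Nguyen, D. T. and Fithian, W. (2025). Controlling the false discovery rate under a non-parametric graphical dependence model. arXiv:2506.24126.
\item Sun, W. and Cai, T. T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. \emph{Journal of the American Statistical Association} {\bf 102}, 901--912.
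\item Tian, Z., Liang, K. and Li, P. (2025). A powerful procedure that controls the false discovery rate with directional information. arXiv:2507.15631.
\item Zhang, X. (2026). Mirror and knockoff+ thresholds under dependence. arXiv:2607.17084.
\end{description}}

\end{document}
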